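\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{theo}{\indent\sc Theorem}[section]
\newtheorem{lemm}[theo]{\indent\sc Lemma}
\newtheorem{prop}[theo]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{\indent\sc Definition}
\newtheorem{rem}[theo]{\indent\sc Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\h}{\mathcal H}
\newcommand{\Pl}{\mathcal P}
\newcommand{\cups}[1]{{\cup}^{\bullet #1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof that the cup subalgebra is maximal amenable]{A short proof that the cup subalgebra of a subfactor planar algebra is maximal amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brothier proved that the cup tangle generates a maximal amenable subalgebra of the II$_1$ factor of a subfactor planar algebra.
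We give an elementary proof, based on a central state and on the isometry that adds one cup.
It also yields the absorption theorem of Brothier and Wen.
\end{abstract}

\maketitle

\section*{Introduction}

The first abelian maximal amenable subalgebra of a II$_1$ factor was found by Popa \cite{Pop83}: it is the generator subalgebra of a free group factor.
His method combines singularity with an asymptotic orthogonality property in the ultrapower.
Cameron et al.\ \cite{CFRW10} applied it to the radial subalgebra.

A second method, which studies central states, is due to Boutonnet and Carderi \cite{BC15}, who introduced it for group von Neumann algebras.
Ozawa \cite{Oza15} adapted it to free products, and Boutonnet and Houdayer \cite{BH18} to amalgamated free products.

Guionnet et al.\ \cite{GJS10} built a II$_1$ factor $M$ out of any subfactor planar algebra in the sense of Jones \cite{Jon99}.
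We use the model of $M$ given by Jones et al.\ \cite{JSW10}, and independently by Kodiyalam and Sunder \cite{KS08}.
The cup tangle generates an abelian subalgebra $A\subset M$, the \textit{cup subalgebra}.
Brothier \cite{Bro14} proved that $A$ is maximal amenable by Popa's method.
Brothier and Wen \cite{BW16} then showed that $A$ contains every amenable subalgebra with which it has a diffuse intersection.
Theirs is the shortest earlier proof of Brothier's theorem that we know.
It decomposes $L^2(M)$ as an $A$-bimodule \cite[Theorem 4.9]{JSW10}, derives a strong asymptotic orthogonality property from an estimate on almost orthogonal subspaces \cite[Proposition 2.3]{Hou14a}, and concludes with Houdayer's extension of Popa's theorem \cite[Theorem 8.1]{Hou14b}.

In this paper we prove both results without any of these tools.

\begin{theo}\label{main}
Let $\Pl$ be a subfactor planar algebra that is non trivial, i.e.\ of modulus $\delta>1$.
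Then its cup subalgebra $A\subset M$ is maximal amenable.
Moreover, if $Q\subset M$ is an amenable von Neumann subalgebra and $Q\cap A$ is diffuse, then $Q\subset A$.
\end{theo}

Let $p_n$ be the projection of $L^2(M)$ onto the vectors that begin with $n$ cups.
We show that $p_nbp_n=0$ for every $n$-box $b$ orthogonal to $A$, and that every $A$-central state takes the value $1$ on $p_n$.
Maximal amenability then follows from a one-line computation.
There are no ultrapowers or bimodules, and we do not need to know that $A$ is singular or maximal abelian.
Besides the definition of $M$, only textbook facts on von Neumann algebras are used.

The scheme of compressing by a projection of full mass for a central state is not ours.
It comes from \cite{BC15} and, in a form very close to the one below, from \cite[Section 2]{BH18}, where the projections are defined by reduced words in a free product.
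What we add is that the projections $p_n$ can play this role, with no free product decomposition, and that their two properties can be checked directly.

\section{Central states and maximal amenability}\label{sec:central}

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tr$, acting on $L^2(M)$ by left multiplication.
Subalgebras contain the unit of $M$, and $E_Q$ denotes the trace preserving conditional expectation onto a von Neumann subalgebra $Q$.
Amenability of $Q$ means that there is a conditional expectation $\Phi:\B(L^2(Q))\to Q$, not necessarily normal; see \cite{Con76} for the equivalent definitions.

\begin{defi}
A state $\varphi$ on $\B(L^2(M))$ is \textit{$Q$-central} if $\varphi(xT)=\varphi(Tx)$ for all $x\in Q$ and $T\in\B(L^2(M))$.
\end{defi}

\begin{rem}\label{rem:state}
If $Q$ is amenable, then $\tr$ extends to a $Q$-central state.
Indeed, the inclusion $v:L^2(Q)\to L^2(M)$ intertwines the actions of $Q$ and satisfies $v^*yv=E_Q(y)$ for $y\in M$.
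So one can take $\varphi(T)=\tr(\Phi(v^*Tv))$.
\end{rem}

The following criterion is a version for states of the final step of \cite{BH18}.

\begin{prop}\label{prop:criterion}
Let $\varphi$ be a $Q$-central state that extends $\tr$, and let $b\in M$.
If there is a projection $p\in\B(L^2(M))$ with $\varphi(p)=1$ and $pbp=0$, then $b$ is orthogonal to $Q$.
\end{prop}

\begin{proof}
Since $\varphi(1-p)=0$, the Cauchy--Schwarz inequality gives $\varphi(T)=\varphi(pT)=\varphi(Tp)$ for every $T$.
Hence, for $x\in Q$,
\[
\tr(bx^*)=\varphi(pbx^*)=\varphi(x^*pb)=\varphi(x^*pbp)=0.\qedhere
\]
\end{proof}

\section{The cup subalgebra and its shift operator}

\subsection{The II$_1$ factor of a subfactor planar algebra}

Fix a subfactor planar algebra $\Pl=(\Pl_n)_{n\geqslant0}$ of modulus $\delta>1$.
Thus $\Pl_0=\C$ and a closed loop counts for $\delta$.
We draw an element of $\Pl_n$ as a box with $2n$ strands on top, numbered from the left.
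For $a,b\in\Pl_n$, the inner product $\langle a,b\rangle$ is the closed diagram obtained by joining all the strands of $a$ to those of $b^*$.
Let $\h$ be the Hilbert space direct sum of the $\Pl_n$, let $Gr(\Pl)\subset\h$ be their algebraic direct sum, and let $\Omega\in\Pl_0$ be the empty diagram.
The product of $a\in\Pl_n$ and $b\in\Pl_m$ is
\begin{equation}\label{eq:product}
ab=\sum_{j=0}^{\min(2n,2m)}a\bullet_jb,
\qquad\text{where}\quad
a\bullet_jb=
\begin{tikzpicture}[baseline=.45cm]
\draw (0,0) rectangle (.9,.6);
\draw (1.3,0) rectangle (2.2,.6);
\node at (.45,.3) {$a$};
\node at (1.75,.3) {$b$};
\draw (.2,.6)--(.2,1.4);
\draw (2,.6)--(2,1.4);
\draw (.7,.6) arc (180:0:.4);
\node at (-.35,1.1) {\scriptsize $2n-j$};
\node at (2.6,1.1) {\scriptsize $2m-j$};
\node at (1.1,1.2) {\scriptsize $j$};
\end{tikzpicture}
\end{equation}
joins the last $j$ strands of $a$ to the first $j$ strands of $b$.
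The term $a\bullet_0b$ is the juxtaposition of $a$ and $b$, which we write $a\bullet b$.

By \cite[Sections 3 and 4]{JSW10}, $Gr(\Pl)$ is a $*$-algebra with unit $\Omega$, and left multiplication represents it by bounded operators on $\h$.
These operators generate the II$_1$ factor $M$, whose trace is $\tr(x)=\langle x\Omega,\Omega\rangle$.
We identify $x\in M$ with $x\Omega$, so that $L^2(M)=\h$.

\subsection{The cup subalgebra}

Let ${\cup}\in\Pl_1$ be the diagram made of a single strand.
It is self-adjoint, and $A$ is the von Neumann algebra that it generates.
Write $\cups{k}$ for the juxtaposition of $k$ cups, with $\cups{0}=\Omega$.

Let $e$ be the projection of $\h$ onto $\C\Omega$, and define
\[
S\xi=\delta^{-1/2}\,{\cup}\bullet\xi,\qquad \xi\in Gr(\Pl).
\]
Since a loop counts for $\delta$, this extends to an isometry of $\h$.
Its adjoint vanishes on $\Pl_0$.
On $\Pl_m$ with $m\geqslant1$, it caps off the first two strands and multiplies by $\delta^{-1/2}$.
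For $\xi\in\Pl_m$ with $m\geqslant 1$, the three terms of the product ${\cup}\xi$ are therefore $\sqrt\delta\,S\xi$, $\xi$ and $\sqrt\delta\,S^*\xi$.
For $m=0$ only the first one occurs.
Hence, as operators on $\h$,
\begin{equation}\label{eq:cup}
{\cup}=\sqrt\delta\,(S+S^*)+1-e,\qquad S^*S=1,\qquad eS=S^*e=0.
\end{equation}
This formula for ${\cup}$ appears, in coordinates, in \cite[Section 4]{JSW10}.
It shows by induction that $\cups{0},\dots,\cups{k}$ span the polynomials in ${\cup}$ of degree at most $k$.
So the vectors $S^k\Omega=\delta^{-k/2}\cups{k}$, $k\geqslant0$, form an orthonormal basis of $L^2(A)$.

The next fact is well known \cite{GJS10}; we include a direct proof.

\begin{lemm}\label{lem:diffuse}
The algebra $A$ is diffuse.
\end{lemm}

\begin{proof}
Suppose that $z=\sum_{k\geqslant0}a_kS^k\Omega$ is a minimal projection of $A$.
Then $a_0=\tr(z)\neq0$, $a_k\to0$, and $z$ is an eigenvector of $\delta^{-1/2}({\cup}-1)$, say with eigenvalue $\lambda$.
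If we put $a_{-1}=-\delta^{-1/2}a_0$, then \eqref{eq:cup} gives $a_{k-1}+a_{k+1}=\lambda a_k$ for all $k\geqslant0$.
Hence
\[
a_k^2-a_{k-1}a_{k+1}=a_k^2-\lambda a_ka_{k+1}+a_{k+1}^2=a_{k+1}^2-a_ka_{k+2}.
\]
The left hand side is thus independent of $k$, and it is $0$ because $a_k\to0$.
So $(a_k)_{k\geqslant-1}$ is geometric with ratio $-\sqrt\delta$, which contradicts $a_k\to0$.
\end{proof}

\subsection{Two facts on the shift operator}

For $n\geqslant0$, consider the projection $p_n=S^nS^{*n}$.
The first fact is a one-sided relative of the product computations in \cite{Bro14} and \cite[Lemma 2.2]{BW16}.

\begin{lemm}\label{lem:compress}
If $b\in\Pl_n$ is orthogonal to $\cups{n}$, then $p_nbp_n=0$.
\end{lemm}

\begin{proof}
For $0\leqslant k\leqslant n$, let $b_k\in\Pl_{n-k}$ be $b$ with its last $2k$ strands closed by $k$ caps placed side by side.
In particular $b_n=\langle b,\cups{n}\rangle=0$.
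Let $\xi\in\Pl_m$.
The terms of the product $b(\cups{n}\bullet\xi)$ in \eqref{eq:product} are
\begin{align*}
b\bullet_{2k}(\cups{n}\bullet\xi)&=b_k\bullet\cups{(n-k)}\bullet\xi, &&0\leqslant k\leqslant n,\\
b\bullet_{2k+1}(\cups{n}\bullet\xi)&=b_k\bullet\cups{(n-k-1)}\bullet\xi, &&0\leqslant k<n.
\end{align*}
Indeed, the first $k$ cups become caps on $b$, and in the odd case the next cup only prolongs a strand of $b$.
For instance, when $n=2$,
\[
b\bullet_3\cups{2}=\
\begin{tikzpicture}[baseline=.6cm]
\draw (0,0) rectangle (1.5,.6);
\node at (.75,.3) {$b$};
\draw[dotted] (1.8,0) rectangle (3.3,.6);
\draw (2.1,.6) arc (-180:0:.15);
\draw (2.7,.6) arc (-180:0:.15);
\draw (1.2,.6) arc (180:0:.45);
\draw (.9,.6) arc (180:0:.75);
\draw (.6,.6) arc (180:0:1.05);
\draw (.3,.6)--(.3,1.75);
\draw (3,.6)--(3,1.75);
\end{tikzpicture}
\ =\
\begin{tikzpicture}[baseline=.6cm]
\draw (0,0) rectangle (1.5,.6);
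\node at (.75,.3) {$b$};
\draw (.9,.6) arc (180:0:.15);
\draw (.3,.6)--(.3,1.75);
\draw (.6,.6)--(.6,1.75);
\end{tikzpicture}
\ =b_1.
\]
So every term has the form $b_k\bullet\eta$.
Applying $S^{*(n-k)}$ to it caps off the remaining strands of $b$, and gives $\delta^{-(n-k)/2}\,b_n\,\eta=0$.
Therefore $S^{*n}$ annihilates every term, and $S^{*n}bS^n=0$.
\end{proof}

The second fact is an elementary case of a familiar principle: a state that is central for a diffuse algebra vanishes on compact operators.
Compare \cite[Lemma 3.3]{OP10}, \cite[Section 2]{BH18} and, for sequences of vectors, \cite[Proposition 2.1]{BW16}.

\begin{lemm}\label{lem:mass}
Let $B\subset A$ be a diffuse von Neumann subalgebra and $\varphi$ a $B$-central state.
Then $\varphi(p_n)=1$ for all $n\geqslant0$.
\end{lemm}

\begin{proof}
Put $q=1-p_n$.
By \eqref{eq:cup}, a polynomial in ${\cup}$ is a linear combination of the operators $S^iS^{*j}$ and $S^ieS^{*j}$, $i,j\geqslant0$.
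Since $qS^i=S^{*i}q=0$ for $i\geqslant n$, the map $T\mapsto qTq$ kills all but finitely many of these operators.
So $qAq$ is finite dimensional, because a finite dimensional space of operators is strongly closed.
In particular, the strong and norm topologies agree on $qAq$.
A projection $z\in A$ tends strongly to $0$ as $\tr(z)\to0$, and hence $\Vert qzq\Vert\to0$ as $\tr(z)\to0$.

Let $\varepsilon>0$.
Since $B$ is diffuse, we can write $1=z_1+\dots+z_N$, where the $z_i\in B$ are orthogonal projections of trace so small that $\Vert qz_iq\Vert\leqslant\varepsilon$.
By centrality,
\[
\varphi(q)=\varphi\Big(\sum_i z_iqz_i\Big)\leqslant\max_i\Vert z_iqz_i\Vert=\max_i\Vert qz_iq\Vert\leqslant\varepsilon.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $Q\subset M$ be amenable with $Q\cap A$ diffuse.
By Remark \ref{rem:state}, the trace extends to a $Q$-central state $\varphi$.
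Lemma \ref{lem:mass}, applied to $B=Q\cap A$, gives $\varphi(p_n)=1$ for all $n$.
By Lemma \ref{lem:compress} and Proposition \ref{prop:criterion}, any $x\in Q$ is orthogonal to $\Pl_n\ominus\C\cups{n}$ for all $n$.
Thus the component of $x$ in each $\Pl_n$ is a multiple of $\cups{n}$.
It follows that $x\in L^2(A)$, so $x=E_A(x)\in A$.
This proves that $Q\subset A$.

Finally, $A$ is abelian, hence amenable.
If $Q$ is amenable and $A\subset Q\subset M$, then $Q\cap A=A$ is diffuse by Lemma \ref{lem:diffuse}, and so $Q=A$.
Therefore $A$ is maximal amenable.\qed

\end{document}
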